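\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ii}{\infty}
\newcommand{\su}{\subset}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]

\title[Non-commutative Wiener-Wintner and return times theorems]{Non-commutative Wiener-Wintner and Return Times Theorems for Dunford-Schwartz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
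Let $\al$ be a positive Dunford-Schwartz operator on a semifinite von Neumann algebra. We show that, off a projection of small trace, the orbits of $\al$ are approximated in Ces\`aro mean by mixtures of orbits of a commutative system. It follows that every classical Wiener-Wintner theorem for bounded weights, including the one for nilsequences, has a counterpart for $\al$; that every bounded good weight is good for bilateral almost uniform convergence; and that Bourgain's return times theorem holds with both systems non-commutative. We also determine exactly when the Wiener-Wintner theorem holds with convergence in the uniform norm. This is so for every ergodic $\al$, but not in general.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The theorem of Wiener and Wintner says that, in the individual ergodic theorem, one exceptional set can serve uncountably many weights. Let $T$ be a measure preserving transformation of a probability space $(\Omega,\mu)$, let $f\in L^\ii(\Omega,\mu)$, and consider the averages
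$$
\frac1n\sum_{k=0}^{n-1}w_kf(T^k\omega).
$$
We call a set $\mc W$ of bounded complex sequences a {\it Wiener-Wintner family} if, for every such $T$ and $f$, there is a set of full measure on which these averages converge for all $w\in\mc W$. A bounded sequence $w$ is a {\it good weight} if $\{w\}$ is a Wiener-Wintner family. Let $\mathbb C_1$ be the unit circle.

\begin{teo}\label{classical}
{\rm (i)} The sequences $\{\lb^k\}$, $\lb\in\mathbb C_1$, form a Wiener-Wintner family \cite{ww}. So do the sequences $\{e^{iQ(k)}\}$, where $Q$ is a real polynomial \cite{le}, and so do the nilsequences \cite{hk}.

{\rm (ii) (Return times theorem \cite{bfko})} For $T$ and $f$ as above, $\{f(T^k\omega)\}$ is a good weight for almost every $\omega$.
\end{teo}

These results are often stated for ergodic $T$. We use them only on a compact metric space, where the general case follows by ergodic decomposition, the exceptional sets being analytic.

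Our aim is to carry all of Theorem \ref{classical} over to arbitrary positive Dunford-Schwartz operators on semifinite von Neumann algebras.

\vskip 5pt
Let $\mc M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, unit $\mathbb I$, and norm $\|\cdot\|_\ii$. Let $P(\mc M)$ be its projection lattice, and put $e^\perp=\mathbb I-e$. For $1\le p<\ii$, $\mc L^p=\mc L^p(\mc M,\tau)$ is the usual space of $\tau$-measurable operators. {\it By $\mc L^\ii$ we mean the norm closure of $\mc L^1\cap\mc M$ in $\mc M$}, which is all of $\mc M$ when $\tau$ is finite. Thus $\mc L^1\cap\mc M$ is dense in every $\mc L^p$. We write $\re x=(x+x^*)/2$.

A positive linear map $\al$ of $\mc L^1+\mc M$ that contracts the norms of $\mc L^1$ and $\mc M$ is a {\it positive Dunford-Schwartz operator}, written $\al\in DS^+(\mc M,\tau)$. Such a map is a contraction of every $\mc L^p$. We fix one, and for a complex sequence $w$ we set
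\begin{equation}\label{av}
a_n(x,w)=\frac1n\sum_{k=0}^{n-1}w_k\al^k(x).
\end{equation}
We write $a_n(x,\lb)$ if $w_k=\lb^k$, and $a_n(x)$ if $w_k=1$.

A sequence $\{x_n\}$ converges to $x$ {\it bilaterally almost uniformly} (b.a.u.) if for each $\ep>0$ there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ and $\|e(x_n-x)e\|_\ii\to0$. Requiring $\|(x_n-x)e\|_\ii\to0$ instead defines {\it almost uniform} (a.u.) convergence. Both imply convergence in measure, and for both the Cauchy criterion is valid \cite{cls}. We need Yeadon's maximal inequality.

\begin{teo}[\cite{ye}]\label{yeadon}
There is an absolute constant $C$ such that, given $x\in\mc L^1_+$ and $\ep>0$, some $e\in P(\mc M)$ satisfies $\tau(e^\perp)\le\ep$ and $\sup_n\|ea_n(x)e\|_\ii\le C\|x\|_1/\ep$.
\end{teo}

The first non-commutative Wiener-Wintner theorem is due to Litvinov.

\begin{teo}[\cite{li}]\label{litvinov}
Assume that $\tau$ is a state and that $\al$ is an ergodic trace preserving homomorphism. Given $x\in\mc L^1$ and $\ep>0$, there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ such that $\{ea_n(x,\lb)e\}$ converges in $\mc M$ for all $\lb\in\mathbb C_1$.
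\end{teo}

A one-sided version under the same hypotheses is stated in \cite{cl}, and actions of amenable groups are studied in \cite{bkh}. Hong and Sun \cite{hs} treated the Bellow-Losert class of weights for commuting automorphisms of a finite algebra, as a step towards a non-commutative return times theorem. They also raised the problem of passing from automorphisms to general contractions. In the commutative case this passage is made by dilation \cite{bo}, and the corresponding non-commutative dilations need not exist. O'Brien \cite{o1} handled all bounded Hartman weights, return times among them, for operators whose iterates converge b.a.u. on flight vectors. For general $\al\in DS^+$, b.a.u. convergence of (\ref{av}) was known for Besicovitch weights \cite{cls} and for weights whose exponential sums decay fast enough \cite{o2}.

Our main result, Theorem \ref{main}, needs no ergodicity, no multiplicativity, and no finiteness of the trace. It transfers every Wiener-Wintner family, every good weight, and the return times theorem to $\al$. For a family of weights the convergence takes place at every state of $\mc M$, and Example \ref{skew} shows that norm convergence cannot be expected. Theorem \ref{norm} characterizes the operators for which the conclusion of Theorem \ref{litvinov} holds as it stands; all ergodic $\al\in DS^+$ are among them. The main tool is Theorem \ref{model}, an asymptotic substitute for a commutative dilation.

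\section{Non-commutative Wiener-Wintner properties}

Let $\mc S$ be the set of all positive functionals on $\mc M$ of norm at most $1$, {\it normal or not}. Recall that $\|b\|_\ii\le2\sup_{\vf\in\mc S}|\vf(b)|$ for $b\in\mc M$.

\begin{df}
Let $\mc W$ be a set of bounded sequences, and let $x\in\mc L^p$. We write $x\in bWW(\mc W)$ if for each $\ep>0$ there is $e\in P(\mc M)$ such that $\tau(e^\perp)\le\ep$, $e\al^k(x)e\in\mc M$ for all $k$, and
$$
\{ea_n(x,w)e\}\ \text{ converges in }\mc M\ \text{ for all } w\in\mc W.
$$
We say that $x$ has the {\it pointwise Wiener-Wintner property}, $x\in pWW(\mc W)$, if this holds with the last condition replaced by
$$
\{\vf(ea_n(x,w)e)\}\ \text{ converges for all } w\in\mc W\text{ and all }\vf\in\mc S.
$$
As in \cite{li}, $bWW$ stands for $bWW(\mc W)$ with $\mc W=\{\{\lb^k\}:\lb\in\mathbb C_1\}$.
\end{df}

Even the pointwise property contains the classical one. Indeed, let $\mc M=L^\ii(\Omega,\mu)$ and $e=\chi_A$. For almost every $\omega\in A$, evaluation at $\omega$ is a character of the separable unital $C^*$-algebra generated by the functions $e\al^k(x)$, and this character extends to a state of $\mc M$.

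\begin{ex}\label{skew}
Fix $\rho\in\mathbb C_1$, and let $T(s,t)=(\rho s,st)$ act on $\mathbb C_1^2$ with Haar measure $\mu$. Take $\al(x)=x\circ T$, $x(s,t)=t$, and $w_k=\bar\rho^{\,k(k-1)/2}\lb^k$. Then
$$
a_n(x,w)(s,t)=\frac tn\sum_{k=0}^{n-1}(\lb s)^k\to0\quad\text{almost everywhere.}
$$
Given $A$ with $\mu(A)>0$, choose $\bar\lb$ in the support of the image of $\mu|_A$ under $(s,t)\mapsto s$. Then $\|\chi_Aa_n(x,w)\|_\ii=1$ for all $n$, so $\{\chi_Aa_n(x,w)\}$ does not converge in norm.

With $\rho=1$, this shows that Theorem \ref{litvinov} is false without ergodicity. In particular, some such assumption is needed in Theorem 1.3 of the arXiv version of \cite{hs}. If $\rho$ is not a root of unity, then $T$ is ergodic, so Theorem \ref{litvinov} is also false for quadratic phases.
\end{ex}

If $e'\le e$ and $\vf\in\mc S$, then $\vf(e'\cdot e')\in\mc S$. Hence a statement about $\vf(e\cdot e)$ that holds for all $\vf\in\mc S$ remains true when $e$ is decreased. We use this without comment, together with the inequality $\tau((\bigwedge e_r)^\perp)\le\sum\tau(e_r^\perp)$.

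For a complex sequence $w$ put
$$
|w|_p=\sup_n\Big(\frac1n\sum_{k=0}^{n-1}|w_k|^p\Big)^{1/p},\qquad |w|_\ii=\sup_k|w_k|.
$$
The next lemma and its corollary are variants of results in \cite{li,o1,o2}.

\begin{lm}\label{max}
Let $1\le p\le\ii$, $x\in\mc L^p$, $\ep>0$. There is $e\in P(\mc M)$ such that $\tau(e^\perp)\le\ep$, $e\al^k(x)e\in\mc M$ for all $k$, and
$$
\big|\{\vf(e\al^k(x)e)\}_k\big|_p\le4(2C/\ep)^{1/p}\|x\|_p\quad\text{for all }\vf\in\mc S.
$$
\end{lm}

\begin{proof}
For $p=\ii$ take $e=\mathbb I$. Let $p<\ii$, and suppose first that $x=x^*$. Apply Theorem \ref{yeadon} to $|x|^p$ and $\ep/2$. The operators $e\al^k(|x|^p)e$ are then bounded. For every $s>0$ we have $\pm x\le s\mathbb I+s^{1-p}|x|^p$, whence
$$
\pm e\al^k(x)e\le se+s^{1-p}e\al^k(|x|^p)e.
$$
Thus $e\al^k(x)e\in\mc M$. Applying $\vf$ and letting $s$ decrease to $\vf(e\al^k(|x|^p)e)^{1/p}$, we get
$$
|\vf(e\al^k(x)e)|^p\le2^p\vf(e\al^k(|x|^p)e).
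$$
Averaging in $k$ gives the estimate with $2$ in place of $4$. For general $x$, intersect the projections obtained for its real and imaginary parts.
\end{proof}

\begin{cor}\label{closed}
The sets $\mc L^p\cap bWW(\mc W)$ and $\mc L^p\cap pWW(\mc W)$ are closed subspaces of $\mc L^p$, $1\le p\le\ii$.
\end{cor}

\begin{proof}
Both sets are clearly subspaces. Let $x$ lie in the closure of one of them, and let $\ep>0$. By Lemma \ref{max}, there are elements $x_r$ of that set and a projection $e$ with $\tau(e^\perp)\le\ep/2$ such that all $e\al^k(x-x_r)e$ are bounded and
\begin{equation}\label{appr}
\big|\{\vf(e\al^k(x-x_r)e)\}_k\big|_p\le1/r,\qquad\vf\in\mc S,\ r=1,2,\dots
\end{equation}
Decrease $e$, keeping $\tau(e^\perp)\le\ep$, so that it serves every $x_r$. The assertion follows, because $\sup_n\|ea_n(x-x_r,w)e\|_\ii\le2|w|_\ii/r$.
\end{proof}

\section{Commutative approximation of orbits}

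Equip $\mc L^2$ with the inner product $\la x,y\ra=\tau(y^*x)$, and let $\al^*$ be the adjoint of $\al$ on $\mc L^2$. The map $\al^*$ is positive. Moreover, $\tau(\al^*(y))\le\tau(y)$ for $y\in(\mc L^1\cap\mc L^2)_+$, since $\tau(q\al^*(y))=\tau(\al(q)y)\le\tau(y)$ for every projection $q$ of finite trace.

By the theorem of Sz.-Nagy \cite{sf}, there are a Hilbert space $\mc H\supset\mc L^2$ and a unitary $U$ on $\mc H$ such that
$$
EU^kx=\al^k(x),\qquad EU^{-k}x=\al^{*k}(x)\qquad(x\in\mc L^2,\ k\ge0),
$$
where $E$ is the orthogonal projection onto $\mc L^2$. Although $\mc H$ carries no order, we have
\begin{equation}\label{pos}
\la U^ly,y'\ra\ge0\quad\text{for all }y,y'\in\mc L^2_+,\ l\in\mathbb Z.
\end{equation}

Let $\Sigma$ be the compact space of sequences $v=\{v_k\}_{k\ge0}$ with $|v_k|\le1$. Let $\sg$ be the left shift of $\Sigma$, and put $\pi_k(v)=v_k$.

We begin with a form of the usual duality for non-commutative maximal norms; cf. \cite{jx}.

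\begin{lm}\label{dual}
Let $\mc B$ be a set of self-adjoint elements of $\mc L^2$, and let $\dt,\eta>0$. Suppose that no $h\in\mc L^2_+$ with $\|h\|_2\le\eta$ satisfies $b\le\dt\mathbb I+h$ for all $b\in\mc B$. Then there are finitely many $b_i\in\mc B$ and $y_i\in(\mc L^1\cap\mc L^2)_+$ such that, with $y=\sum y_i$,
$$
\|y\|_2=1\quad\text{and}\quad\sum_i\tau(y_ib_i)>\eta+\dt\tau(y).
$$
\end{lm}

\begin{proof}
The inequality $b\le\dt\mathbb I+h$ follows from the conditions
$$
\tau(z(b-h))-\dt\tau(z)\le0,\qquad z\in(\mc L^1\cap\mc L^2)_+,
$$
as one sees by taking for $z$ the spectral projection $\chi_{(\dt,\ii)}(b-h)$. Each of these conditions defines a weakly closed subset of the weakly compact convex set $D=\{h\in\mc L^2_+:\|h\|_2\le\eta\}$. So finitely many of them, given by pairs $(b_i,z_i)$, $1\le i\le d$, are incompatible on $D$.

The image of $D$ under $h\mapsto\{\tau(z_i(b_i-h))-\dt\tau(z_i)\}_i$ is a compact convex set disjoint from $(-\ii,0]^d$. By separation, there are $t_i\ge0$ such that the operators $y_i=t_iz_i$ satisfy
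$$
\sum_i\tau(y_ib_i)>\tau(yh)+\dt\tau(y)\quad\text{for all }h\in D.
$$
In particular $y\ne0$. Normalize so that $\|y\|_2=1$, and take $h=\eta y$.
\end{proof}

The next lemma is proved by the $TT^*$ method of Kolmogorov and Seliverstov. It lifts to $\mc H$ the dual form of the $L^2$ maximal inequality of \cite{jx}.

\begin{lm}\label{tt}
Given finitely many $y_i\in\mc L^2_+$, $n_i\ge1$, and $w^i\in\Sigma$, put $y=\sum y_i$ and
\begin{equation}\label{G}
G=\sum_i\frac1{n_i}\sum_{k=0}^{n_i-1}w^i_kU^{-k}y_i.
\end{equation}
Then $\|G\|\le4\|y\|_2$.
\end{lm}

\begin{proof}
Let $G_\pm=\sum_in_i^{-1}\sum_{k<n_i}U^{\pm k}y_i$, and let $R$ be the largest of the norms of $G$, $G_+$, $G_-$. Write $n_{ij}=\max(n_i,n_j)$. An integer $l$ has at most $\min(n_i,n_j)$ representations $l=k-k'$ with $0\le k<n_i$ and $0\le k'<n_j$, and it has none if $|l|\ge n_{ij}$. Expanding each of the three squared norms and using (\ref{pos}), we obtain
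$$
R^2\le\sum_{i,j}\frac1{n_{ij}}\sum_{|l|<n_{ij}}\la U^ly_i,y_j\ra.
$$
The summand is symmetric in $i$ and $j$, so the sum is at most twice the sum over the pairs with $n_j\le n_i$. By (\ref{pos}) again,
$$
R^2\le2\sum_i\frac1{n_i}\sum_{|l|<n_i}\la U^ly_i,y\ra\le2\la G_++G_-,y\ra\le4R\|y\|_2.
$$
Hence $R\le4\|y\|_2$.
\end{proof}

\begin{df}
Let $X\su\Sigma$ be closed, with $\sg(X)\su X$. A {\it joining} of $\al$ with $X$ is a positive linear map $\Theta:C(X)\to\mc L^1\cap\mc L^2$ such that
\begin{equation}\label{join}
\al^*(\Theta(f\circ\sg))=\Theta(f),\qquad f\in C(X).
\end{equation}
We denote by $\mc G(X)$ the set of those $G\in\mc H$ for which some joining $\Theta$ satisfies $EU^kG=\Theta(\pi_k)$ for all $k\ge0$.
\end{df}

Couplings of a non-commutative system with commutative ones were used by Sauvageot and Thouvenot \cite{st} to define entropy. Joinings entered the study of return times with Rudolph \cite{ru}.

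If $\Theta$ is a joining, then $m=\tau\circ\Theta$ is a finite positive Borel measure on $X$. It is $\sg$-invariant: (\ref{join}) gives $m\le m\circ\sg^{-1}$, and the two measures have the same mass.

\begin{pro}\label{key}
Let $X$ be as above, $V\in\mc H$, and $\dt,\eta>0$. Assume that
$$
|\la V,G\ra|\le\frac\eta5\|G\|\quad\text{for all }G\in\mc G(X).
$$
Then there are $N$ and $h\in\mc L^2_+$ such that $\|h\|_2\le\eta$ and
$$
\re\frac1n\sum_{k=0}^{n-1}\bar w_kEU^kV\le\dt\mathbb I+h\quad\text{for all }n\ge N,\ w\in X.
$$
\end{pro}

\begin{proof}
Suppose not. For every $N$, Lemma \ref{dual} provides finitely many $y_i\in(\mc L^1\cap\mc L^2)_+$, $n_i\ge N$, and $w^i\in X$, all depending on $N$, such that $\|y\|_2=1$ and the vector $G_N$ given by (\ref{G}) satisfies
\begin{equation}\label{big}
\re\la V,G_N\ra>\eta+\dt\tau(y).
\end{equation}
By Lemma \ref{tt}, $\|G_N\|\le4$. Therefore $\tau(y)\le c$, where $c=4\|V\|/\dt$. Define positive maps
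$$
\Theta_N(f)=\sum_i\frac1{n_i}\sum_{k=0}^{n_i-1}f(\sg^kw^i)\,\al^{*k}(y_i),\qquad f\in C(X).
$$
We have $\tau(\Theta_N(1))\le c$. Lemma \ref{tt}, applied with the weights $\{f(\sg^kw^i)/\|f\|_\ii\}_k$, gives $\|\Theta_N(f)\|_2\le4\|f\|_\ii$.

The operator $\al^*(\Theta_N(f\circ\sg))$ is given by the same sum as $\Theta_N(f)$, with $k$ running from $1$ to $n_i$. Hence
$$
\|\al^*(\Theta_N(f\circ\sg))-\Theta_N(f)\|_1\le2c\|f\|_\ii/N.
$$
Next, fix $l\ge0$ and let $N>l$. In $EU^lG_N$, the term of index $l+k$, $0\le k<n_i-l$, is $n_i^{-1}w^i_{l+k}\al^{*k}(y_i)$. This is the term of index $k$ in $\Theta_N(\pi_l)$. For each $i$ there remain $l$ terms on either side, each of $\mc L^1$-norm at most $\tau(y_i)/N$. Hence
$$
\|EU^lG_N-\Theta_N(\pi_l)\|_1\le2lc/N.
$$
Both differences are bounded in $\mc L^2$, and $\mc L^2\cap\mc M$ is dense in $\mc L^2$. So both tend to $0$ weakly in $\mc L^2$.

Let $G$ and $\Theta(f)$ be the weak limits of $G_N$ and $\Theta_N(f)$ along a fixed free ultrafilter. The map $\Theta$ is linear and positive. It takes values in $\mc L^1\cap\mc L^2$, since $\Theta(1)$ belongs to the weakly closed set $\{z\in\mc L^2_+:\tau(z)\le c\}$. By the preceding paragraph, $\Theta$ is a joining and $EU^lG=\Theta(\pi_l)$ for all $l\ge0$. Thus $G\in\mc G(X)$ and $\|G\|\le4$. Now (\ref{big}) yields $\eta\le|\la V,G\ra|\le4\eta/5$, a contradiction.
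\end{proof}

\begin{teo}\label{model}
Let $1\le p\le\ii$, $x\in\mc L^p$, and $\dt,\ep>0$. There is a finite $\sg$-invariant measure $m$ on $\Sigma$ with the following property. For every compact set $F\su\Sigma$ with $m(\Sigma\setminus F)\le\dt\ep$, there are $e\in P(\mc M)$ and constants $c,N$ such that:
\begin{enumerate}
\item $\tau(e^\perp)\le4\ep$, and $e\al^k(x)e\in\mc M$ for all $k$;
\item for each $\vf\in\mc S$ there is a positive measure $\nu$ on $F$, of mass at most $c$, with
$$
\frac1n\sum_{k=0}^{n-1}\Big|\vf(e\al^k(x)e)-\int_Fv_k\,d\nu(v)\Big|\le4\dt\quad\text{for all }n\ge N.
$$
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{max}, there are $x'\in\mc L^1\cap\mc M$ and $e_1\in P(\mc M)$ such that $\tau(e_1^\perp)\le\ep$, all $e_1\al^k(x)e_1$ are bounded, and
\begin{equation}\label{m1}
\big|\{\vf(e_1\al^k(x-x')e_1)\}_k\big|_1\le\dt,\qquad\vf\in\mc S.
\end{equation}

The set $\mc G(\Sigma)$ is a linear subspace of $\mc H$. Indeed, sums and non-negative multiples of joinings are joinings. Moreover, if $\Theta$ is a joining and $\lb\in\mathbb C_1$, then $f\mapsto\Theta(f(\lb\,\cdot))$ is a joining that sends $\pi_k$ to $\lb\Theta(\pi_k)$.

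Put $\eta=\dt\sqrt\ep$. Choose $G\in\mc G(\Sigma)$ within distance $\eta/5$ of the orthogonal projection of $x'$ onto the closure of $\mc G(\Sigma)$. Let $\Theta$ be a joining associated with $G$, and let $m=\tau\circ\Theta$. The vector $V=x'-G$ satisfies the hypothesis of Proposition \ref{key} with $X=\Sigma$. So there are $N$ and $h\in\mc L^2_+$ such that $\|h\|_2\le\eta$ and
\begin{equation}\label{m2}
\re\frac1n\sum_{k=0}^{n-1}\bar w_k\big(\al^k(x')-\Theta(\pi_k)\big)\le\dt\mathbb I+h,\qquad n\ge N,\ w\in\Sigma.
\end{equation}

Let $F$ be as in the statement. Take continuous functions $f_r\ge0$ increasing to $\chi_{\Sigma\setminus F}$. Then $\Theta(f_r)$ increases to some $g\in\mc L^1_+$ with $\tau(g)=m(\Sigma\setminus F)\le\dt\ep$. For $c$ large enough, each of the projections
$$
e_2=\chi_{[0,\dt]}(h),\qquad e_3=\chi_{[0,\dt]}(g),\qquad e_4=\chi_{[0,c]}(\Theta(1))
$$
has complement of trace at most $\ep$. Thus $e=e_1\wedge e_2\wedge e_3\wedge e_4$ satisfies (1).

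Fix $\vf\in\mc S$. Since $e\Theta(1)e\le ce$, the formula $\int f\,d\nu=\vf(e\Theta(f)e)$ defines a positive measure $\nu$ on $\Sigma$ of mass at most $c$, and
\begin{equation}\label{m3}
\nu(\Sigma\setminus F)=\sup_r\vf(e\Theta(f_r)e)\le\|ege\|_\ii\le\dt.
\end{equation}
Compress (\ref{m2}) by $e$, apply $\vf$, and maximize over $w\in\Sigma$. This gives
$$
\frac1n\sum_{k=0}^{n-1}\Big|\vf(e\al^k(x')e)-\int_\Sigma v_k\,d\nu(v)\Big|\le2\dt,\qquad n\ge N.
$$
Together with (\ref{m1}) and (\ref{m3}), this proves (2) for the restriction of $\nu$ to $F$.
\end{proof}

\section{Characterization of the property $bWW$}

Let $\mc K$ be the closed span in $\mc L^2$ of the eigenvectors of $\al$ with eigenvalues in $\mathbb C_1$. We recall three standard facts about Hilbert space contractions; see \cite{efhn}.
\begin{itemize}
\item If $\lb\in\mathbb C_1$, then $\al(x)=\lb x$ if and only if $\al^*(x)=\bar\lb x$.
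\item If $x\in\mc K^\perp$ and $\lb\in\mathbb C_1$, then $\|a_n(x,\lb)\|_2\to0$.
\item The orthogonal projection onto $\mc K$ lies in the weak operator closure of $\{\al^k\}$ (Jacobs, de Leeuw, and Glicksberg).
\end{itemize}
By the last fact, this projection preserves $\mc L^2\cap\mc M$. Hence $\mc K^\perp\cap\mc M$ is dense in $\mc K^\perp$.

Let $X_1\su\Sigma$ consist of the sequences $\{ts^k\}_k$ with $s,t\in\mathbb C_1$. We regard $s$ and $t=\pi_0$ as functions on $X_1$. The shift acts by $(s,t)\mapsto(s,st)$, so $X_1$ is the system of Example \ref{skew} with $\rho=1$. It turns out to be the only obstruction to norm convergence.

\begin{teo}\label{norm}
For $\al\in DS^+(\mc M,\tau)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\mc L^p\su bWW$ for every $1\le p\le\ii$;
\item[(b)] $\mc L^p\su bWW$ for some $1\le p\le\ii$;
\item[(c)] $\Theta(t)\in\mc K$ for every joining $\Theta$ of $\al$ with $X_1$.
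\end{enumerate}
These conditions hold if the space $\{x\in\mc L^2:\al(x)=x\}$ is finite-dimensional.
\end{teo}

\begin{proof}
By Corollary \ref{closed}, each of (a) and (b) is equivalent to $\mc L^1\cap\mc M\su bWW$.

(c)$\Rightarrow$(b). If $x$ is an eigenvector, then $a_n(x,\lb)$ is $x$ times a convergent scalar sequence. As in \cite{li}, Corollary \ref{closed} then gives $\mc K\su bWW$.

Let $x\in\mc K^\perp$ and $\ep>0$. If $G\in\mc G(X_1)$, then $\la x,G\ra=\la x,EG\ra=\la x,\Theta(t)\ra=0$. So, for $r=1,2,\dots$, Proposition \ref{key} provides $N_r$ and $h_r\in\mc L^2_+$ with $\|h_r\|_2^2\le\ep2^{-r-1}r^{-2}$ such that
$$
\re\big(\theta a_n(x,\lb)\big)\le\tfrac1r\mathbb I+h_r,\qquad n\ge N_r,\ \ \theta,\lb\in\mathbb C_1.
$$
Let $e$ be the intersection of all $\chi_{[0,1/r]}(h_r)$ with the projection given by Lemma \ref{max} for $x$ and $\ep/2$. Then $\tau(e^\perp)\le\ep$ and $\sup_\lb\|ea_n(x,\lb)e\|_\ii\le4/r$ for $n\ge N_r$. Hence $\mc L^2\su bWW$.

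(a)$\Rightarrow$(c). Let $\Theta$ be a joining with $X_1$, let $m=\tau\circ\Theta$, and let $x\in\mc K^\perp\cap\mc M$. It suffices to show that $\la x,\Theta(t)\ra=0$. Take $e$ as in the definition of $bWW$. Since $a_n(x,\lb)\to0$ in $\mc L^2$, we have $\|ea_n(x,\lb)e\|_\ii\to0$ for every $\lb$. By (\ref{join}), for every $n$,
$$
\la x,\Theta(t)\ra=\frac1n\sum_{k=0}^{n-1}\la\al^k(x),\Theta(ts^k)\ra
=\lim\sum_i\bar t_i\,\tau\big(\Theta(f_i)a_n(x,\bar s_i)\big).
$$
Here $\{f_i\}$ is a finite continuous partition of unity on $X_1$, the point $(s_i,t_i)$ lies in the support of $f_i$, and the limit is taken as the diameters of the supports tend to $0$.

For $y\in\mc L^1_+$ and $b\in\mc M$, the decomposition $b=ebe+e^\perp b+ebe^\perp$ and the Cauchy-Schwarz inequality give
$$
|\tau(yb)|\le\|ebe\|_\ii\,\tau(y)+2\|b\|_\ii\,\tau(y)^{1/2}\tau(ye^\perp)^{1/2}.
$$
Apply this with $y=\Theta(f_i)$, sum over $i$, and pass to the limit:
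$$
|\la x,\Theta(t)\ra|\le\int_{X_1}\|ea_n(x,\bar s)e\|_\ii\,dm+2\|x\|_\ii\,m(X_1)^{1/2}\,\tau(\Theta(1)e^\perp)^{1/2}.
$$
The integral tends to $0$ as $n\to\ii$ by dominated convergence. The last term is arbitrarily small, since $\tau(\Theta(1)e^\perp)\le\|\Theta(1)\|_2\,\tau(e^\perp)^{1/2}$. This proves (c).

Finally, assume that the fixed space is finite-dimensional. Let $\Theta$ be a joining with $X_1$, and let $m_1$ be the image of $\tau\circ\Theta$ under $s$. For $f\in C(\mathbb C_1)$ the function $f(s)$ is $\sg$-invariant, so $\Theta(f(s))$ is fixed by $\al^*$, and hence by $\al$. These operators therefore form a finite-dimensional subspace of $\mc L^1\cap\mc L^2$, on which $\|\cdot\|_2\le c\|\cdot\|_1$ for some $c$.

If $\pm b\le h$ in $\mc L^2$, then $\|b\|_2\le\|h\|_2$, because $\tau((h-b)(h+b))\ge0$. Applying this to real and imaginary parts, we obtain
$$
\|\Theta(f(s)t)\|_2\le2\|\Theta(|f(s)|)\|_2\le2c\int|f|\,dm_1.
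$$
Hilbert spaces have the Radon-Nikod\'ym property. So there is a bounded strongly measurable function $\xi:\mathbb C_1\to\mc L^2$ with $\Theta(f(s)t)=\int f\xi\,dm_1$ for all $f$. Since $(f(s)t)\circ\sg=f(s)st$, identity (\ref{join}) says that $s\al^*(\xi(s))=\xi(s)$ for $m_1$-almost every $s$. Thus $\xi(s)\in\mc K$ almost everywhere, and $\Theta(t)=\int\xi\,dm_1\in\mc K$.
\end{proof}

\section{Proof of the main result}

\begin{teo}\label{main}
Let $\mc M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\al\in DS^+(\mc M,\tau)$. Let $1\le p\le\ii$, $x\in\mc L^p$, and $\ep>0$.
\begin{enumerate}
\item {\rm (Wiener-Wintner theorem)} For every Wiener-Wintner family $\mc W$ there is $e\in P(\mc M)$ such that $\tau(e^\perp)\le\ep$, all $e\al^k(x)e$ are bounded, and
$$
\{\vf(ea_n(x,w)e)\}\ \text{ converges for all } w\in\mc W\text{ and all }\vf\in\mc M^*.
$$
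In particular, one projection serves all polynomial phases and all nilsequences.

\item {\rm (Good weights)} For every good weight $w$, the averages $a_n(x,w)$ converge b.a.u.

\item {\rm (Return times theorem)} There is $e\in P(\mc M)$ such that $\tau(e^\perp)\le\ep$, all $e\al^k(x)e$ are bounded, and the following holds. For every $\vf\in\mc M^*$, every semifinite von Neumann algebra $(\mc N,\tau')$, every $\beta\in DS^+(\mc N,\tau')$, and every $y\in\mc L^q(\mc N,\tau')$ with $1/p+1/q\le1$, the averages
$$
\frac1n\sum_{k=0}^{n-1}\vf(e\al^k(x)e)\,\beta^k(y)
$$
converge b.a.u.

\item {\rm (Norm convergence)} Suppose that the fixed space of $\al$ in $\mc L^2$ is finite-dimensional, as it is when $\al$ is ergodic. Then there is $e\in P(\mc M)$ with $\tau(e^\perp)\le\ep$ such that $\{ea_n(x,\lb)e\}$ converges in $\mc M$ for all $\lb\in\mathbb C_1$.
\end{enumerate}
\end{teo}

\begin{proof}
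Part (4) is contained in Theorem \ref{norm}. Since $\mc S$ spans $\mc M^*$, we need only consider $\vf\in\mc S$ in the other parts.

For $r=1,2,\dots$, let $m_r$ be the measure given by Theorem \ref{model} for $\dt=1/r$ and $\ep_r=2^{-r-2}\ep$. Let $F_r\su\Sigma$ be compact sets with $m_r(\Sigma\setminus F_r)\le\ep_r/r$, to be specified below. Let $e$ be the intersection of the resulting projections, so that $\tau(e^\perp)\le\ep$. Then, for every $r$ and $\vf\in\mc S$, there is a positive measure $\nu$ on $F_r$, of mass at most $c_r$, such that
\begin{equation}\label{mix}
\frac1n\sum_{k=0}^{n-1}\Big|\vf(e\al^k(x)e)-\int_{F_r}v_k\,d\nu(v)\Big|\le\frac4r,\qquad n\ge N_r.
\end{equation}
The constants $c_r$ and $N_r$ do not depend on $\vf$. Consequently, for every bounded sequence $w$,
\begin{equation}\label{mixw}
\Big|\vf(ea_n(x,w)e)-\int_{F_r}\frac1n\sum_{k=0}^{n-1}w_kv_k\,d\nu(v)\Big|\le\frac{4|w|_\ii}r,\qquad n\ge N_r.
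\end{equation}
If $m_r=0$, we take $F_r=\emptyset$. Otherwise $(\Sigma,m_r,\sg)$ is, after normalization, a probability preserving system, and $v_k=\pi_0(\sg^kv)$.

\vskip 5pt
(1) The averages $\frac1n\sum_{k<n}w_kv_k$ converge for all $w\in\mc W$ on a set of full $m_r$-measure. By regularity, we can choose $F_r$ inside this set. The integrals in (\ref{mixw}) then converge by dominated convergence. Hence
\begin{equation}\label{osc}
\limsup_{n,n'\to\ii}\big|\vf\big(e(a_n(x,w)-a_{n'}(x,w))e\big)\big|\le8|w|_\ii/r
\end{equation}
for every $r$, which proves the convergence. The last assertion follows from Theorem \ref{classical}(i).

\vskip 5pt
(2) By Egorov's theorem and regularity, we can choose $F_r$ so that the averages $\frac1n\sum_{k<n}w_kv_k$ converge uniformly on $F_r$. As $\nu(F_r)\le c_r$, the integrals in (\ref{mixw}) now converge uniformly in $\vf$. So (\ref{osc}) holds with the supremum over $\vf\in\mc S$ inside the upper limit. Thus $\{ea_n(x,w)e\}$ is a Cauchy sequence in $\mc M$. Since $\ep$ is arbitrary, (2) follows.

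\vskip 5pt
(3) Assume first that $x\in\mc L^1\cap\mc M$. By Theorem \ref{classical}(ii), we can choose $F_r$ to consist of good weights. We claim that the bounded sequence $\{\vf(e\al^k(x)e)\}$ is then a good weight for every $\vf\in\mc S$.

Let $T$ be a measure preserving transformation of a probability space $(\Omega,\mu)$, and let $f\in L^\ii(\Omega,\mu)$. Fix $r$, and let $\nu$ be as in (\ref{mix}). By Fubini's theorem, for almost every $\omega$ the averages $\frac1n\sum_{k<n}v_kf(T^k\omega)$ converge for $\nu$-almost every $v$. For such $\omega$, their integrals with respect to $\nu$ converge too. By (\ref{mix}), the averages
$$
\frac1n\sum_{k=0}^{n-1}\vf(e\al^k(x)e)f(T^k\omega)
$$
have limiting oscillation at most $8\|f\|_\ii/r$ almost everywhere. Letting $r\to\ii$ proves the claim.

Now let $x\in\mc L^p$. By Lemma \ref{max} and the claim, we can find $x_r\in\mc L^1\cap\mc M$ and one projection $e$ with $\tau(e^\perp)\le\ep$ such that (\ref{appr}) holds and $w^r=\{\vf(e\al^k(x_r)e)\}_k$ is a good weight for all $r$ and all $\vf\in\mc S$. Fix $\vf$, and put $w=\{\vf(e\al^k(x)e)\}_k$. Then $|w-w^r|_p\le1/r$.

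Let $\mc N$, $\beta$, $y$ be as in the statement, and let $b_n(y,\cdot)$ denote the weighted averages of $\beta$. Given $\ep'>0$, apply part (2) and Lemma \ref{max} to $\beta$. We obtain a constant $c$ and $e'\in P(\mc N)$ with $\tau'(e'^\perp)\le\ep'$ such that $\{e'b_n(y,w^r)e'\}$ converges in $\mc N$ for every $r$, and
$$
\big|\{\psi(e'\beta^k(y)e')\}_k\big|_q\le c\quad\text{for all states }\psi\text{ of }\mc N.
$$
By H\"older's inequality, $\sup_n\|e'b_n(y,w-w^r)e'\|_\ii\le2c/r$. Hence $\{e'b_n(y,w)e'\}$ converges in $\mc N$, which proves (3).
\end{proof}

For $p<2$ the word ``bilateral'' cannot be dropped from (2): Hong and Ricard \cite{hr} showed that even the unweighted averages may fail to converge a.u. For $p\ge2$ it can be dropped for all the weights of Theorem \ref{classical}. Indeed, by that theorem, the next result applies to polynomial phases, to nilsequences, and to $\{f(T^k\omega)\}$ for almost every $\omega$.

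\begin{pro}\label{au}
Let $w$ be a good weight such that $\{\bar w_{k+i}w_{k+j}\}_k$ is a good weight for all $i,j\ge0$. If $2\le p<\ii$ and $x\in\mc L^p$, then $a_n(x,w)$ converges a.u.
\end{pro}

\begin{proof}
We may assume that $w\in\Sigma$. Write $[z]=z^*z+zz^*$. Kadison's inequality, applied to the real and imaginary parts of $z$, gives $|\al^k(z)|^2\le\al^k([z])$ for $z\in\mc L^1\cap\mc M$. By continuity this holds for $z\in\mc L^p$. By operator convexity of $z\mapsto|z|^2$,
\begin{equation}\label{kad}
\Big|\frac1n\sum_{k=0}^{n-1}\al^k(z_k)\Big|^2\le\frac1n\sum_{k=0}^{n-1}\al^k([z_k]),\qquad z_k\in\mc L^p.
\end{equation}
In particular $|a_n(z,w)|^2\le a_n([z])$. Apply Lemma \ref{max} to $[z]$ with exponent $p/2$, and argue as in Corollary \ref{closed}. This shows that the elements for which a.u. convergence holds form a closed subspace of $\mc L^p$. It is therefore enough to take $p=2$, and to treat the eigenvectors with eigenvalues in $\mathbb C_1$ and the elements of $\mc K^\perp\cap\mc M$. For eigenvectors the assertion is clear, since testing $w$ on a rotation shows that $\frac1n\sum_{k<n}w_k\lb^k$ converges.

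Let $x\in\mc K^\perp\cap\mc M$. For $L\ge1$ put $z_k=\frac1L\sum_{i<L}w_{k+i}\al^i(x)$. Then
\begin{equation}\label{vdc}
\Big\|a_n(x,w)-\frac1n\sum_{k=0}^{n-1}\al^k(z_k)\Big\|_\ii\le\frac{2L\|x\|_\ii}n.
\end{equation}
Since $\al^i(x)=EU^ix$, we also have
$$
\|z_k\|_2^2\le\kappa_L:=\frac1{L^2}\sum_{i,j<L}|\la U^{i-j}x,x\ra|.
$$
The spectral measure of $x$ with respect to $U$ has no atoms, because $\la a_n(x,\lb),x\ra\to0$ for all $\lb$. By Wiener's lemma, $\kappa_L\to0$.

The right side of (\ref{kad}) is a finite sum of averages of elements of $\mc L^1$ with the weights $\{\bar w_{k+i}w_{k+j}\}_k$. By Theorem \ref{main}(2), it converges b.a.u. to some $g_L\ge0$, and $\tau(g_L)\le2\kappa_L$ by Fatou's lemma. Given $\dt,\ep>0$, choose $L$ with $2\kappa_L\le\dt\ep$. By (\ref{kad}) and (\ref{vdc}), there is a projection $e\le\chi_{[0,\dt]}(g_L)$ with
$$
\tau(e^\perp)\le2\ep\quad\text{and}\quad\limsup_n\|a_n(x,w)e\|_\ii^2\le\dt.
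$$
Intersecting a sequence of such projections, we conclude that $a_n(x,w)\to0$ a.u.
\end{proof}

\begin{rem}
Two refinements are not proved here. The first is Proposition \ref{au} for an arbitrary good weight. The second is Theorem \ref{main}(3) beyond the range $1/p+1/q\le1$; in the commutative case, part of that region is covered in \cite{dltt}.
\end{rem}

\end{document}
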